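# A sharp viability threshold for Hu-Sawicki gravity on the normal DGP branch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu-Sawicki induced gravity on the normal DGP branch has been called viable because its phase space contains radiation, matter and de Sitter points. Such points need not be joined by a solution, and we determine when they are. Suppose that the index is $n\ge1$, the crossover scale obeys $\Lambda r_c^2\ge36$, and matter-radiation equality occurs early. We prove that a history running from a radiation big bang through matter domination to de Sitter space, with $f'>0$ and $f''>0$ throughout, exists if and only if the amplitude of the model reaches an explicit threshold. The proof makes no expansion about $\Lambda$CDM and holds at the threshold itself. In four dimensions it decides the question for all positive parameters of the model. We also show that some bound on $r_c$ is necessary: without one, a stable de Sitter point can exist although no such history does.

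## 1 Introduction

Supernova distances show that the cosmic expansion is accelerating [1]. This can be attributed to dark energy or to a change in gravity on large scales. Two well studied changes are $f(R)$ gravity [2], for which the Hu-Sawicki function [3] is the standard example, and the Dvali-Gabadadze-Porrati (DGP) braneworld [4]. The normal DGP branch avoids the ghost of the other branch, but does not accelerate by itself. Bouhmadi-López [5] showed that an $f(R)$ term on the brane gives it de Sitter solutions, and found their linear stability condition.

Nozari and Kiani [6] studied the Hu-Sawicki function in this setting. They treated the curvature terms as a fluid and found radiation, matter and de Sitter fixed points. From an assumed scale factor they obtained $w_{curv}<-1$, and concluded that the model is viable for every $n$. Related fixed point analyses are given in [7].

More is known in four dimensions. There are viability criteria based on fixed points [8], and the parameter bound for a stable de Sitter point is known [2,9]. The Hu-Sawicki phase space has been explored through fixed points and numerical orbits [10,11], and singular parameter regions have been mapped numerically for past redshifts [12]. Global and Lyapunov methods have been applied to quadratic gravity and to attractors of $f(R)$ cosmologies [13].

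To our knowledge, none of these works proves for which Hu-Sawicki parameters the big bang is connected to the de Sitter point. Two things can prevent the connection. The scalar degree of freedom can reach $f'=1$, where $R$ diverges in finite time [14]. It can also overshoot the de Sitter point and cross the neighbouring saddle. The second danger is greatest at the threshold, where these two points merge.

Here we exclude both. We construct a trapping region for a general $f(R)$-DGP model, and show that for the Hu-Sawicki function with $n\geq1$ it exists whenever the de Sitter equation has a root. The main result is Theorem 2. We then describe two ways in which viability fails, and compare our hypotheses with observational bounds.

## 2 The $f(R)$-DGP equations

The action is

$$
S=\frac{M_5^3}{2}\int d^5x\sqrt{-g}\,{\cal R}+\int d^4x\sqrt{-q}\,\Big(M_5^3K+\frac{m_p^2}{2}f(R)+{\cal L}_m\Big).\tag{1}
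$$

We take a flat FRW brane in a Minkowski bulk, set $m_p=1$, and write $\mu=1/r_c=2M_5^3$. Four-dimensional $f(R)$ gravity is the case $\mu=0$. With $F=f'$ and $U=RF-f$, the normal branch obeys [5]

$$
3FH^2+3H\dot F+3\mu H=\rho+\tfrac12U,\qquad R=6\dot H+12H^2.\tag{2}
$$

The sign of $U$ is that of [5], for which $f=R-2\Lambda$ gives vacuum energy $+\Lambda$. Eq. (4) of [6] has the opposite sign.

The density is $\rho=\rho_m+\rho_r$, with positive $\rho_m\propto a^{-3}$ and $\rho_r\propto a^{-4}$. Let $\rho_{eq}$ be their common value at equality and let $y=\rho_r/\rho_m$, so that $\rho_m=\rho_{eq}y^3$.

The de Sitter solutions have $R=12H^2$, where $R$ is a positive root of

$$
G(R)=2f-RF+\mu\sqrt{12R}.\tag{3}
$$

Their homogeneous perturbations obey $\delta\ddot H+3H\delta\dot H+m^2\delta H=0$, with [5]

$$
m^2=\frac{G'}{3f''},\qquad G'=F-Rf''+\frac{\mu}{2H}.\tag{4}
$$

Stability is therefore governed by $G'$. The parameter $w_{curv}$ equals $-1$ at every such point, stable or not.

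We use three definitions.

- A solution is *regular* while $H,R,f',f''$ are finite and positive.
- A *hot big bang solution* is regular for small $a$, and has $R\to\infty$ and $3H^2/\rho\to1$ as $a\to0$.
- A *complete history* is a hot big bang solution that is regular for all $a>0$, with $H$ and $R$ tending to finite positive limits as $a\to\infty$.

By (2), the limit of $R$ in a complete history is a root of $G$.

Consider smooth functions

$$
f=R-2\Lambda+\epsilon(R),\qquad \epsilon'<0<\epsilon''\ \text{ for }R\ge R_1>0,\qquad \epsilon(\infty)=0 .
$$

As in [10,14], we use the scalaron as the variable. Put $\phi=1-F=-\epsilon'$ and $p=\dot\phi$. Then $R$ is a decreasing function of $\phi\in(0,\phi_1]$, and $\phi=0$ is the curvature singularity. The function $W=\epsilon+R\phi$ satisfies

$$
\frac{dW}{d\phi}=R,\qquad W(0)=0,\qquad U=2\Lambda-W .
$$

A subscript 1 denotes a value at $\phi_1$. We assume $F_1>0$ and $U_1>0$. The Friedmann equation

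$$
3FH^2+3(\mu-p)H=\rho+\tfrac12U\tag{5}
$$

then has one positive root $H(\phi,p,a)$, at which $D=2FH+\mu-p$ is positive. Differentiating (5) gives

$$
\dot p=pH+(2F+\mu/H)\dot H+\rho_m+\tfrac43\rho_r.\tag{6}
$$

Eliminating $\dot H$, we obtain

$$
3\dot p={\cal F}(\phi,p,a)\equiv R\Big(F+\frac{\mu}{2H}\Big)+6\mu H-9Hp-2U-\rho_m.\tag{7}
$$

Since $D>0$, the system formed by (7), $\dot\phi=p$ and $\dot a=aH$ is equivalent to (2).

Finally, let $h(\phi)$ be the value of $H$ at $p=0$ in vacuum. Then

$$
U=6Fh^2+6\mu h,\qquad {\cal F}(\phi,0,\infty)=\Big(F+\frac{\mu}{2h}\Big)(R-12h^2).\tag{8}
$$

The last expression has the sign of $G$. Both $Fh$ and $F^2R$ decrease with $\phi$, the former because $(Fh)^2+\mu Fh=FU/6$.

## 3 A trapping region for a general $f(R)$-DGP model

### 3.1 An energy that excludes the singularity

Our first condition is

$$
2FH+\frac{\mu R}{6H^2}>\mu\Big(1+\frac{8y}{3}\Big)\qquad\text{for }0<\phi\le\phi_1,\ p\ge0,\ a>0.\tag{M}
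$$

It holds automatically if $\mu=0$. From (5) we have $a\,\partial_aH=-\rho_m(1+4y/3)/D$, and so

$$
a\,\partial_a{\cal F}=\frac{3\rho_m}{D}\Big[2FH+\Big(1+\frac{4y}3\Big)\frac{\mu R}{6H^2}+(2+4y)p-\mu\Big(1+\frac{8y}3\Big)\Big].
$$

Thus (M) implies $\partial_a{\cal F}>0$ for $p\ge0$. In particular, matter reduces the force below its vacuum value.

Put $\Phi={\cal F}(\phi,0,a)$ and $\tilde H=H(\phi,0,a)$, and define

$$
E=\frac32p^2-\int_0^\phi\Phi(\phi',a)\,d\phi' .\tag{9}
$$

The integral converges because $\int_0^\phi R\,d\phi'=W$. Subtracting two copies of (5) gives $(H-\tilde H)[F(H+\tilde H)+\mu]=pH$. Therefore, for either sign of $p$,

$$
\dot E=-Hp^2\left[9-\frac{\mu\,\big(6-R/(2H\tilde H)\big)}{F(H+\tilde H)+\mu}\right]-H\int_0^\phi a\,\partial_a\Phi\,d\phi'<-3Hp^2.\tag{10}
$$

### 3.2 A barrier that excludes overshooting

For a continuous positive function $B$ on $[0,\phi_1]$, define

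$$
Y_B=2F_1h_1+3\int_\phi^{\phi_1}B\,d\phi',\qquad Q(\phi,H)=HY_B-FH^2+\mu H\Big(1-\ln\frac H{h_1}\Big).
$$

Our second condition is that $B$ can be chosen so that

$$
R_1\le12h_1^2,\qquad Q(\phi,B(\phi))>\tfrac16U\quad\text{for }0\le\phi<\phi_1.\tag{B}
$$

For $\mu=0$ this is a Hamilton-Jacobi, or superpotential, inequality of the kind familiar from [15].

The function $Q$ is strictly concave in $H$. Let $H_+>B$ be the upper root of $Q=U/6$, and set

$$
k(\phi)=-\partial_HQ(\phi,H_+)=2FH_++\mu\ln(H_+/h_1)-Y_B .
$$

Then $k>0$ on $[0,\phi_1)$. At $\phi_1$ the maximum of $Q$ equals $U_1/6$, so $k(\phi_1)=0$.

We claim that the curve $p=k(\phi)$ cannot be crossed from below. In vacuum, consider $Y=2FH+\mu\ln(H/h_1)-p$. Eqs. (5) and (6) give

$$
\tfrac16U=HY-FH^2+\mu H\Big(1-\ln\frac H{h_1}\Big),\qquad \dot Y=-3pH,\qquad \partial_pY=\frac pD .
$$

On the curve we have $H=H_+$ and $Y=Y_B$. Hence, for $\phi<\phi_1$,

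$$
\frac{d}{dt}(Y-Y_B)=-3k(H_+-B)<0 .
$$

Since $\partial_pY>0$ there, it follows that $\frac{d}{dt}(p-k)<0$ in vacuum. By (M), the same holds with matter.

At the end point $(\phi_1,0)$ we have $3\dot p<{\cal F}(\phi_1,0,\infty)\le0$, so an orbit arriving there turns back. Together with (10), this shows that

$$
{\cal T}=\{\,0<\phi\le\phi_1,\quad p\le k(\phi),\quad E\le0\,\}
$$

is invariant to the future.

### 3.3 From the big bang to de Sitter space

**Theorem 1.** *Assume (M) and (B), and that $G$ has at most one root with $R\ge R_1$. Then it has exactly one such root, and every solution in ${\cal T}$ stays regular and tends to the corresponding de Sitter point. Hot big bang solutions exist. Each of them lies in ${\cal T}$ for all $a>0$, and so is a complete history.*

*Proof.* **Convergence.** For $a\ge a_0$, $\tilde H$ lies between positive constants, so $\Phi\le C(R+1)$ and

$$
\tfrac32p^2-E\le C\,(W+\phi).\tag{11}
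$$

In ${\cal T}$ this bounds $p$, and hence bounds $H$ above and below. By (10), $E$ immediately becomes negative and keeps decreasing, so (11) also keeps $\phi$ away from zero.

The orbit therefore exists for all later times, has $a\to\infty$, and stays in a compact set of the variables $(\phi,p,1/a)$. By LaSalle's principle and (10), its limit set has $p=0$ and ${\cal F}(\phi,0,\infty)=0$. This set is nonempty, so it is the stated de Sitter point.

**Existence.** Take $a_j\to0$. Start a solution at $a_j$ with $p=0$ and with $\phi$ so small that $\Phi>0$ on $(0,\phi]$. Each of these solutions lies in ${\cal T}$.

Fix $a_0$, and suppose that $\phi_j(a_0)\to0$ along a subsequence. Then $E_j(a_0)\to0$ by (11), and so $E_j\to0$ uniformly on $[a_0/2,a_0]$. By (10), $\int p_j^2\,dt\to0$ on this interval, so $\phi_j\to0$ uniformly there. But then $R\to\infty$ and $\dot p_j\to+\infty$ uniformly, which contradicts the bound on $p_j$.

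The data at each fixed $a_0$ thus stay in a compact subset of $\{\phi>0\}$. A diagonal subsequence converges to a solution that lies in ${\cal T}$ for all $a>0$.

For small $a$ we have $\tilde H=O(a^{-2})=o(\rho_m)$ uniformly in $\phi$. Hence $E\le0$ gives $\frac32p^2+\frac12\rho_m\phi\le CW(\phi)$. As $a\to0$ this forces $\phi\to0$, and then $p\to0$. By (5), $3H^2/\rho\to1$.

**Every hot big bang solution is trapped.** Such a solution has $a^2\sim{\rm const}\cdot t$, and $p=o(H)$ by (5). Thus $a^3p\to0$. At early times (7) gives

$$
3\,\frac{d}{dt}(a^3p)\le a^3\big(2R-\tfrac12\rho_m\big).
$$

If $R<\rho_m/4$ at all early times, then $p<0$. This is impossible, because $\phi$ is positive and starts from zero. So there are times $t_j\to0$ at which $R\ge\rho_m/4$. At these times $\rho_m\phi\le4W\to0$, which means $\phi(t_j)=o(t_j^{3/2})$.

Suppose that $E=E_0>0$ at some early time. Then $E\ge E_0$ at all earlier times, and

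$$
\tfrac32p^2\ge E_0-(\rho_m+4\Lambda)\phi .
$$

For large $j$, $|p|$ therefore exceeds a fixed positive constant on $[t_j/2,2t_j]$ wherever $\phi\le\phi(t_j)$. Follow the solution from $t_j$ in the time direction in which $\phi$ decreases. It reaches $\phi=0$ within a time $o(t_j^{3/2})$, contradicting regularity.

Hence $E\le0$ at early times. As above, $p\to0<k(0)$, so the solution lies in ${\cal T}$. ∎

## 4 Viability of the Hu-Sawicki model

### 4.1 The threshold

We write the function of [3] as

$$
f=R-\lambda R_c\frac{x^n}{1+x^n},\qquad x=\frac R{R_c},\qquad 2\Lambda=\lambda R_c,\tag{12}
$$

with $n,\lambda,R_c>0$. In the notation of [6], $\lambda=c_1c_2^{1/n-1}$. Here $\epsilon=2\Lambda/(1+x^n)$. With $u=n/(1+x^n)$ and $g=1-u/n$, we find

$$
R\phi=2\Lambda gu,\qquad U=2\Lambda g(1-u),\qquad \kappa\equiv\frac{Rf''}{\phi}=1+n-2u.\tag{13}
$$

Put $\beta=\mu\sqrt{12/R_c}$. Then $G/R_c=x+\beta\sqrt x-\lambda g(2-u)$. The de Sitter points are the solutions of $L(x)=\lambda$, where

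$$
L(x)=\frac{x+\beta\sqrt x}{g\,(2-u)}\quad(u<2),\qquad \lambda_c(n,\beta)\equiv\inf L.\tag{14}
$$

Differentiation gives

$$
\frac{d\ln L}{d\ln x}=\frac{2\sqrt x+\beta}{2\sqrt x+2\beta}-\frac{u(2+n-2u)}{2-u}.\tag{15}
$$

Let $n\ge1$. Expression (15) is negative for $u\ge1$. For $u<1$ it increases strictly with $x$, because the last fraction has $u$-derivative $2+2(n-2)/(2-u)^2>0$.

So $L$ has a single minimum, which lies at $u<1$. The only exception is $n=1$, $\beta=0$, where $L$ increases from the unattained value 1. In all cases the largest root $R_*$ of $G$ has $u<1$ and $G'\ge0$, with $G'>0$ if $\lambda>\lambda_c$.

**Theorem 2.** *Assume*

$$
\Lambda r_c^2\ge36,\qquad \rho_{eq}\ge10^5\Lambda.\tag{16}
$$

*(a) For $n\ge1$, a complete history exists if and only if $\lambda\ge\lambda_c(n,\beta)$. When $n=1$ and $r_c=\infty$, the condition reads $\lambda>1$.*

*(b) For $0<n<1$, a complete history exists if $\lambda\ge9/2$. When $r_c=\infty$, it exists for every $\lambda>0$.*

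*(c) In these cases every hot big bang solution is a complete history and tends to $R_*$. Whenever $\rho_m\ge100\Lambda$, it obeys*

$$
0<1-f'\le\frac{12\Lambda}{\rho_m},\qquad \left|\frac{H}{\sqrt{\rho/3}}-1\right|\le4\sqrt{\frac{\Lambda}{\rho_m}}.\tag{17}
$$

*For $r_c=\infty$, conditions (16) can be dropped.*

The bounds (17) establish the radiation and matter eras. Necessity in (a) is immediate, since a complete history ends at a root of $G$. For the rest we verify the hypotheses of Theorem 1.

### 4.2 Where to place the barrier for $n\ge1$

Suppose that $G$ has a root. On the branch $u<1$, define

$$
\theta=\frac{1-u}{n-u},\qquad \sigma=\frac{\theta}{1+\theta},\qquad b=\frac{\mu}{2h},
$$

$$
\chi=\frac{F+b}{\phi},\qquad \gamma=\frac{F+2b}{F+b},\qquad \xi=\frac{R}{12h^2}.
$$

Then $0<\theta\le1$, $\kappa=(n-u)(1+\theta)\ge2(1-u)$, and $\sigma=(1-u)/\kappa$. The de Sitter points have $\xi=1$, and at them $G'=\phi(\chi-\kappa)$. From (8) and (13),

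$$
\xi=\frac{u\chi\gamma}{2(1-u)},\qquad \phi\,\frac{d\ln\xi}{d\phi}=\frac{2\xi-1}{\chi}-\frac1\kappa.\tag{18}
$$

The inequality $\kappa\theta\ge1$ is equivalent to $u\le\sigma$. Hence

$$
\chi\le\kappa\ \text{ and }\ \kappa\theta\ge1\quad\Longrightarrow\quad\xi\le\gamma/2.\tag{19}
$$

**Lemma 1.** *Consider a point with $u<1$, and let $h>0$ solve $U=6Fh^2+6\mu h$ there. Suppose that $\xi\le1$ and $\chi\ge\min(\kappa,1/\theta)$. Then $F>b/2$, and so $\gamma<5/3$. Moreover,*

$$
Fh>\frac\mu4,\qquad\text{and}\qquad F^2R>\frac{3\mu^2}{8}\ \text{ or }\ Fh>\frac{7\mu}{12}.\tag{20}
$$

*Proof.* We do not assume $F>0$. We have $\chi\ge\min(1,2-2u)>0$, so $F+b>0$. By (18), $\xi\ge u\gamma$ if $u\ge1/2$. Also $g\ge1-u$ and $\Lambda\ge36\mu^2$, which give

$$
F+2b\ge48b^2(1-u)^2.\tag{21}
$$

Suppose that $F\le b/2$. Then $b>0$ and $\gamma\ge5/3$, so $u\le3/5$ and $\chi\ge4/5$. The last inequality reads $F+b\ge\frac45(1-F)$, and implies $b\ge8/19$. But (21) implies $b\le125/384$, a contradiction. Thus $F>b/2$, which is equivalent to $Fh>\mu/4$.

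If $u\ge1/2$, then $\xi\ge1/2$, and $F^2R=12\xi(Fh)^2>3\mu^2/8$.

If $u<1/2$, then $2F+b\ge1$, and $F+2b\ge12b^2$ by (21). The assumption $F\le7b/6$ would give both $b\ge3/10$ and $b\le19/72$. So $F>7b/6$, which is equivalent to $Fh>7\mu/12$. ∎

At $R_*$ we have $\xi=1$ and $\chi\ge\kappa$, so Lemma 1 shows that $F>0$ there. Starting from this point $\phi_*$, increase $\phi$ as long as $F>0$, $u<1$ and $\chi>\min(\kappa,1/\theta)$.

Wherever $5/6\le\xi\le1$ on this interval, Lemma 1 and (19) force $\chi>\kappa$. By (18), $\xi$ is then strictly decreasing. So $\xi$ falls below 1 at once, and afterwards stays bounded away from 1.

It follows that $u\le\max(1/2,\xi)$ stays away from 1. The inequality $3F>F+b\ge\min(1,2-2u)\,\phi_*$ then keeps $F$ away from zero. The interval therefore ends at a point $\phi_1$ with $\chi=\min(\kappa,1/\theta)$. If the interval is empty, as happens at the threshold, we take $\phi_1=\phi_*$.

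In both cases $R_*$ is the only root with $R\ge R_1$, and (20) holds at $\phi_1$. At that point we also have

$$
\xi\le1,\qquad\chi\le\kappa,\qquad\chi\theta\le1,\qquad\text{and}\quad \xi<1\ \text{ or }\ \chi\theta<1.\tag{22}
$$

The last statement follows from (19).

### 4.3 The barrier inequality

In this subsection $\theta,\sigma,\kappa,\chi,\xi,b$ denote values at $\phi_1$. Put

$$
\psi=1-\frac{\phi}{\phi_1},\qquad \Sigma(\psi)=\int_0^\psi\frac{(1-s)^{-\sigma}-1}{\sigma}\,ds .
$$

**Lemma 2.** *For $0\le\psi\le1$, we have $U-U_1\le R_1\phi_1\,(\psi+\Sigma/\kappa)$.*

*Proof.* The second derivative of $(1+x^n)^\theta$ has the sign of $\theta-(1-u)/(n-u)$. For $n\ge1$ this is nonpositive when $x\ge x_1$. So $\epsilon^{-\theta}$ lies below its tangent at $R_1$, which gives

$$
\epsilon(R)\ge\hat\epsilon(R)=\epsilon_1\Big[1+\frac{\theta\phi_1(R-R_1)}{\epsilon_1}\Big]^{-1/\theta}.
$$

Hence $W(\phi)\ge\min_{R\ge R_1}(\hat\epsilon+R\phi)$. The minimum occurs where the square bracket equals $(1-\psi)^{-\sigma}$. Evaluating it, we find

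$$
W_1-W\le R_1\phi_1\psi+\epsilon_1\Big[\frac{1-(1-\psi)^{1-\sigma}}{\sigma}-\frac\psi\theta\Big]=R_1\phi_1\psi+\frac{\epsilon_1\Sigma}{1+\theta}.
$$

By (13), $\epsilon_1=R_1\phi_1(1+\theta)/\kappa$, and the claim follows. ∎

Now choose

$$
v=1-2\sigma(1-\psi^3),\qquad z=2\psi-\psi^2v,\qquad Z=\int_0^\psi z\,d\psi',
$$

and set $P_0=\psi z+3Z-z^2$ and $P_1=z(3Z-\psi z)$. Since $\sigma\le1/2$, we have $0\le v\le1$. Also $3Z-\psi z=\psi^2+\sigma\psi^6$, so $P_1>0$ for $\psi>0$.

**Lemma 3.** *For $0<\theta\le1$ and $0\le\psi\le1$, we have $2\Sigma\le P_0+\theta P_1$.*

*Proof.* The series $2\Sigma=\psi^2+\frac{1+\sigma}{3}\psi^3+\cdots$ has positive coefficients, whose sum is $2+2\theta$. Bounding each higher power by $\psi^4$, and using $\sigma\le\theta$, gives

$$
2\Sigma\le\psi^2+\psi^3\Big[1+2\theta-(1-\psi)\frac{2+5\theta}{3}\Big].\tag{23}
$$

Direct expansion gives $P_0+\theta P_1=\psi^2+\psi^3T$, where

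$$
T=2v-\psi v^2+\sigma\psi^3+\theta(2-\psi v)(1+\sigma\psi^4).
$$

Using $\psi,v\le1$ and $\sigma(1+\theta)=\theta$, we obtain

$$
\begin{aligned}
T&\ge1+2\theta-(1-v)^2-\theta\psi(v-\psi^3)\\
&=1+2\theta-4\sigma^2(1-\psi^3)^2-\theta(1-2\sigma)\,\psi(1-\psi^3).
\end{aligned}
$$

The Cauchy-Schwarz inequality applied to $\int_\psi^13s^2ds$ gives $(1-\psi^3)^2\le\frac95(1-\psi)$. We also have

$$
\psi(1-\psi^3)\le3(1-\psi),\qquad 4\sigma^2\le\theta,\qquad \theta(1-2\sigma)=\frac{\theta(1-\theta)}{1+\theta}\le3-2\sqrt2 .
$$

Therefore

$$
T\ge1+2\theta-(1-\psi)\Big(\frac{9\theta}{5}+9-6\sqrt2\Big).
$$

This is at least the square bracket in (23), because $9-6\sqrt2+\frac{2}{15}<\frac23$. ∎

We take $B=h_1(1+\eta)$ with $\eta=z/\chi$. For $\eta\ge0$ we have $(1+\eta)[1-\ln(1+\eta)]\ge1-\eta^2/2$. Inserting $F=F_1+\phi_1\psi$, $\mu=2bh_1$ and $F_1+b=\chi\phi_1$ into $Q$ gives

$$
\begin{aligned}
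\frac{Q(\phi,B)-U_1/6}{h_1^2\phi_1}&\ge3(1+\eta)\Big(\psi+\frac Z\chi\Big)-\psi(1+\eta)^2-\chi\eta^2\\
&=2\psi+\frac{P_0}{\chi}+\frac{P_1}{\chi^2}.
\end{aligned}
$$

Lemmas 2 and 3, together with (22), now yield

$$
\frac{Q(\phi,B)-U/6}{h_1^2\phi_1}\ge2(1-\xi)\psi+\frac{1-\chi\theta}{\chi^2}P_1>0\qquad(0<\psi\le1).
$$

This proves (B) for $n\ge1$.

### 4.4 The case $0<n<1$

Here $U>0$ and $0<\kappa<2(1-u)$ for all $R>0$, and $\phi$ takes every positive value. Choose $B=h_1$, so that $Q(\phi,B)=U_1/6+2h_1^2(\phi_1-\phi)$. Since $U$ is convex in $\phi$ and $R_1\phi_1<W_1$, condition (B) follows from

$$
W_1<12\phi_1h_1^2.\tag{24}
$$

If $\mu=0$, then $h_1\to\infty$ as $\phi_1\to1$. So (24) holds for every $\lambda$ when $\phi_1$ is close enough to 1.

If $\mu>0$ and $\lambda\ge9/2$, take $\phi_1=3/4$. By convexity of $\epsilon$,

$$
W_1\le\epsilon(R_c)+\tfrac34R_c\le\tfrac43\Lambda,\qquad U_1=\tfrac32h_1^2+6\mu h_1\ge\tfrac23\Lambda\ge24\mu^2 .
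$$

Hence $h_1>7\mu/3$, which gives (20) at $\phi_1$. Also $W_1\le2U_1<9h_1^2$, which is (24).

It remains to count the roots. For $\mu=0$ we have $\gamma=1$ and $u<1$. For $\mu>0$ we have $\gamma<2$, and $u<1/2$ because $(1-u)^2\ge U/2\Lambda\ge1/3$. In both cases $u\gamma<1$ on $(0,\phi_1]$.

Eq. (18) holds for every $n$. It shows that $\chi>\kappa$ and $d\xi/d\phi<0$ wherever $\xi=1$. There is thus at most one root with $R\ge R_1$, and it is linearly stable.

### 4.5 Condition (M) and the early eras

Let $\mu>0$. By monotonicity, (20) holds on all of $(0,\phi_1]$. In particular,

$$
F\Lambda\ge\tfrac12FU=3\big[(Fh)^2+\mu Fh\big]\ge\tfrac{15}{16}\mu^2.\tag{25}
$$

First take $y\le1/16$. The right side of (M) is then at most $7\mu/6$. For $p\ge0$ we have $H\ge h$, so (M) holds if $Fh>7\mu/12$. Otherwise $F^2R>3\mu^2/8$, and the arithmetic-geometric mean inequality gives

$$
2FH+\frac{\mu R}{6H^2}\ge3\Big(\frac{\mu F^2R}{6}\Big)^{1/3}>\frac{3\mu}{16^{1/3}}>\frac{7\mu}{6}.
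$$

Next take $y\ge1/16$. Eqs. (5), (16) and (25) give

$$
(FH)^2+\mu FH\ge\tfrac13F\rho_{eq}y^3>1900\,\mu^2y^2 .
$$

If $FH\le10\mu y$, the left side would be at most $260\mu^2y^2$. So $2FH>20\mu y>\mu(1+8y/3)$. This proves (M), and Theorem 1 applies in every case.

To obtain (17), let $\delta^2=\Lambda/\rho_m\le10^{-2}$. By (20), $F+\mu/(2\tilde H)\le3$. By (16), $\Lambda\rho_r/\rho_m^2\le10^{-3}$. Then (5) and (25) give

$$
(6\mu\tilde H)^2\le\tfrac{64}{5}\Lambda(\rho+\Lambda)<\tfrac14\rho_m^2 .
$$

Thus $\Phi\le3R-\rho_m/2$, which is also evident for $\mu=0$. The condition $E\le0$ becomes

$$
\tfrac32p^2+\tfrac12\rho_m\phi\le3W\le6\Lambda .
$$

Hence $\phi\le12\delta^2$ and $|p|\le2\sqrt\Lambda$.

By (5), $X=H/\sqrt{\rho/3}$ is the positive root of $FX^2+cX=d$, where $|c|\le3.76\,\delta$ and $1\le d\le1+\delta^2$. The left side is less than 1 at $X=1-4\delta$. At $X=1+4\delta$ it is at least $(1+4\delta)(1-1.44\delta)>1+\delta^2$. This proves (17), and completes the proof of Theorem 2. ∎

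### 4.6 Two ways in which viability fails

**Proposition 1.** *If $n>1$ and $\lambda<\lambda_c$, no solution stays regular for an infinite future proper time, whatever the value of $r_c$.*

*Proof.* The condition $f''>0$ means $u<(n+1)/2$, which keeps $R$ above a positive constant. On this range $G\ge G_0>0$. By (2), $H$ is bounded below, so an everlasting solution has $\rho_m\to0$.

Since $6H+R/(2H)\ge\sqrt{12R}$, Eq. (7) gives $3(\dot p+3Hp)\ge G-\rho_m\ge G_0/2$ at late times. So $p$ becomes positive and $R$ then decreases, which bounds $H$ above. The same inequality now keeps $p$ above a positive constant, and $\phi$ passes 1. This contradicts $F>0$. ∎

For $n=2$ and $r_c=\infty$, this agrees with the breakdown at $f''=0$ found numerically in [16].

**Proposition 2.** *Fix a finite $r_c$ and fix $\rho_{eq}$. There is a $\Lambda_0>0$ such that, for $\Lambda\le\Lambda_0$, no complete history exists for any $n$ and $\lambda$. Nevertheless, for large $\lambda$ the model has a linearly stable de Sitter point with $f'>0$ and $f''>0$.*

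*Proof.* Along a complete history, $\frac{d}{dt}(a^2H)=a^2R/6>0$. The big bang condition then gives $3H^2\ge\rho_r$ at all times.

Choose $a_2$ so that $\rho\le\mu\sqrt{\rho_r/3}$ for $a\ge a_2$, and put $H_2=\sqrt{\rho_r(a_2)/3}$. This number depends only on $\mu$ and $\rho_{eq}$. After $a_2$ we have $\rho\le\mu H$.

Also $\frac{d}{dt}(1/H)<2$. So $1/H\le1/H_2+6/\mu$ during the next proper time $3/\mu$. Set $\Lambda_0=\mu/(1/H_2+6/\mu)$. For $\Lambda\le\Lambda_0$, Eq. (2) gives on this interval

$$
3H\dot F\le\rho+\Lambda-3\mu H\le-\mu H .
$$

Thus $F$ drops by at least 1. Since $F<1$, it becomes negative, a contradiction.

On the other hand, let $\lambda\to\infty$ at fixed $\Lambda$. Then $\epsilon$ and its derivatives tend to zero on compact subsets of $R>0$. So $G$ tends to $R+\mu\sqrt{12R}-4\Lambda$, which has a simple root with positive slope. At the nearby root of $G$ we have $F\to1$ and $\kappa\to1+n$, and (4) gives $m^2>0$. ∎

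The existence of a stable de Sitter point therefore does not by itself imply viability on the brane.

## 5 Comparison with observational bounds

For $r_c=\infty$ and $n>1$, Eq. (15) gives

$$
u_c=\frac{n+3-\sqrt{(n+3)^2-16}}{4},\qquad \lambda_c=\frac{(n/u_c-1)^{1/n}}{(1-u_c/n)(2-u_c)} .
$$

For example, $\lambda_c=8\sqrt3/9$ when $n=2$. This is the known bound for local stability [2,9]. Theorem 2 shows that it is also the exact bound for the whole expansion history.

The extra dimension raises the threshold. For $n=1$ it rises from $1$ at $\beta=0$ to $27/16$ at $\beta^2=1/8$, where the minimum of $L$ lies at $x=1/2$. At this threshold $\Lambda r_c^2=6\lambda/\beta^2=81$, so the first condition in (16) is satisfied.

In terms of density parameters, that condition reads $\Omega_{r_c}\le\Omega_\Lambda/48$. It includes both values used in [6], namely $\Omega_{r_c}=10^{-2}$ with $\Omega_\Lambda=0.9$, and $\Omega_{r_c}=10^{-4}$.

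For the flat normal branch with a cosmological constant, which is the limit $\lambda\to\infty$, the data require $H_0r_c>3.5$ at 95% confidence [17]. A later analysis favours a still larger value [18]. With $\Omega_m\le0.3$, the first bound gives

$$
\Lambda r_c^2=3(1-\Omega_m)(H_0r_c)^2+3H_0r_c>36 .
$$

These limits were derived for $\lambda=\infty$, so they are only a guide at finite $\lambda$. The second condition in (16) is amply satisfied, since the observed $\rho_{eq}/\Lambda$ is of order $10^{10}$.

## 6 Summary

We have replaced the fixed point argument of [6] by a theorem on solutions of the full background equations. Under (16) and for $n\ge1$, Hu-Sawicki induced gravity has a regular history from the radiation era through matter domination to de Sitter space exactly when the de Sitter equation has a root. Every hot big bang solution then follows such a history. This includes the threshold, where the de Sitter point is degenerate and linear theory is inconclusive. In four dimensions the result covers all $n>0$ and $\lambda>0$. For a small crossover scale, viability can fail despite a stable de Sitter point.

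The constants in (16) are sufficient, and we do not claim that they are optimal. The range $n<1$, $\lambda<9/2$ at finite $r_c$ remains open. Our statements concern the homogeneous background. They do not address inhomogeneous perturbations or local gravity tests, and they do not remove the past singularities that arise for generic initial data [14].
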